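# The least singular value of the shifted Ginibre ensemble by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipolloni, Erdős and Schröder proved a lower tail bound for the least singular value of $X-z$, where $X$ is a real or complex Ginibre matrix and $z$ is a complex number inside or at the edge of the spectrum. Their proof uses superbosonization and a long analysis of contour integrals. We give a short elementary proof. We solve $(X-z)v=g$ for a complex Gaussian vector $g$, compute the density of $v$ by a change of variables, and bound one positive integral. The proof also removes the logarithmic factor from their bound. The same computation yields a matching lower bound and their two theorems on the resolvent.

## 1. Introduction

Let $X$ be an $N\times N$ matrix such that $\sqrt N X$ has independent standard real, or standard complex, Gaussian entries. For $z\in\mathbb C$ put
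$$
Y=(X-z)(X-z)^*,\qquad \delta=1-|z|^2,\qquad c=\min\Big\{\frac1{N^{3/2}},\frac1{N^2|\delta|}\Big\},\qquad q=\sqrt N\,\Im z,
$$
and let $\lambda_1$ be the least eigenvalue of $Y$. Throughout, we fix $C_0\ge1$ and assume
$$
\delta\ge -C_0N^{-1/2}.
$$
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $C_0$.

### Previous results

The main result of Cipolloni, Erdős and Schröder [3] is that, for $0<x\le C_0$,
$$
\mathbb P(\lambda_1\le cx)\lesssim
\begin{cases}(1+|\log x|)\,x&\text{in the complex case},\\ (1+|\log x|)\,x+e^{-q^2/2}\sqrt x&\text{in the real case}.\end{cases}\tag{1}
$$
Near $|z|=1$ this improves the bound of Sankar, Spielman and Teng [10], whose scale is $N^{-2}$.

In [3], (1) is deduced from a bound on $\mathbb E\operatorname{Tr}(Y+E)^{-1}$ in the real case and an asymptotic formula for $\mathbb E\operatorname{Tr}(Y-E-i0)^{-1}$ in the complex case. Both rest on the superbosonization formula. The real case leads to a triple integral involving eight explicit polynomials, which is estimated separately in many regimes. With the same method, $\sqrt x$ was improved to $\min\{\sqrt x,x/|q|\}$ in [4].

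The complex case can also be approached through the correlation kernel of Ben Arous and Péché [1]. It was extended to general deformations by M. and T. Shcherbina [12], again using supersymmetry.

In the real case I know of no proof of (1) without supersymmetry. Erdős and Ji [6] allow general entries and complex shifts, but work on the scale $N^{-2}$ with a weaker dependence on $\Im z$. Hu, Song and Wu [8] find the order of the expected least singular value for every real matrix shift. This identifies the scale for real $z$, but not the tail in (1).

### Results

Define
$$
F(x)=x\quad\text{(complex case)},\qquad F(x)=x+\frac{x}{\sqrt{x+q^2}}\quad\text{(real case)}.
$$

**Theorem 1.** *For all $N\ge1$ and $x>0$ we have $\mathbb P(\lambda_1\le cx)\lesssim F(x)$.*

The fraction in $F$ is at most $x$ if $|q|\ge1$. It is at most $2e^{-q^2/2}\min\{\sqrt x,x/|q|\}$ if $|q|\le1$. So Theorem 1 implies (1) and its refinement in [4], without the logarithm.

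The main contribution of this paper is the proof of Theorem 1, which is entirely contained in Section 2. It uses no Grassmann variables, contour integrals or asymptotic expansions. The only formula it quotes is the Jacobian of the singular value decomposition of a real $N\times2$ matrix.

Sections 3 and 4 are not needed for Theorem 1. They show that it is sharp, and that the same computation gives the two resolvent theorems of [3].

**Theorem 2.** *(a) For all $E>0$,*
$$
\mathbb E\operatorname{Tr}(Y+E)^{-1}\lesssim \frac{1+\log_+(c/E)}{c}+\frac{e^{-q^2/2}}{\sqrt{cE}},
$$
*and the last term can be omitted in the complex case.*

*(b) For $N\ge3$ and $0<x\le1$ we have $\mathbb P(\lambda_1\le cx)\asymp F(x)$.*

Since $\log_+(c/E)\le\frac32|\log(NE^{2/3})|$, part (a) contains the real resolvent bound of [3]. The complex asymptotic formula is Theorem 5 in Section 4. To my knowledge, the logarithm-free upper bound and the matching lower bound are new in the real case.

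### Credit for the ingredients

Testing the inverse matrix on a Gaussian vector is the idea of [10]. Formula (5) below is of Kac–Rice type; see Fyodorov [7] for such formulas for non-Hermitian matrices. The complex density (9) is equivalent to a formula of Bousseyroux, Bouchaud and Potters [2, Theorem 2.1], obtained there by another method. The reduction to two real columns parallels Edelman's computation of the density of non-real eigenvalues [5]. Lemma 4 is classical, see [11].

The key choice here is to take the test vector complex even when $X$ is real. The Jacobian is then the square of the modulus of a determinant. Its mean depends only on second moments, so it can be computed exactly for every $z$.

## 2. Proof of Theorem 1

### 2.1 Notation and elementary bounds

Put
$$
G=\sqrt NX,\quad w=\sqrt Nz=p+iq,\quad A=G-w,\quad a=|w|^2,\quad b=N-a,\quad D=\max\{\sqrt N,|b|\}.
$$
Then $c=1/(ND)$. With $\mu=N\lambda_1$ the least eigenvalue of $AA^*$, we must show that $\mathbb P(\mu\le x/D)\lesssim F(x)$.

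The hypothesis $b\ge-C_0\sqrt N$ gives $a\lesssim D^2$ and $b\ge D-2C_0\sqrt N$. Hence
$$
e^{-br-Nr^2/3}\lesssim e^{-Dr}\qquad(r\ge0).\tag{2}
$$
Since $\log(1-r)\le-r-r^2/2$, it follows that
$$
(1-r)^{N-j}e^{ar}\lesssim e^{-Dr}\qquad(0\le r<1,\quad 0\le j\le\min\{3,N\}).\tag{3}
$$

Let $K$ be a Poisson variable with mean $a$, and put $n=N-K$. We use it only to abbreviate sums with weights $a^k/k!$. We have
$$
\mathbb E e^{n/D}=e^{N/D+a(e^{-1/D}-1)}\le e^{b/D+a/(2D^2)}\lesssim1,
\qquad\text{so}\qquad \mathbb E n_+^j\lesssim D^j\quad(j=1,2).\tag{4}
$$

### 2.2 A random linear system

Let $(\mathbb F,\kappa)=(\mathbb C,1)$ in the complex case and $(\mathbb R,\frac12)$ in the real case. The columns $G_j$ of $G$ have density proportional to $e^{-\kappa|\cdot|^2}$ on $\mathbb F^N$.

In both cases let $g\in\mathbb C^N$ be independent of $G$, with density $(\kappa/\pi)^Ne^{-\kappa|g|^2}$. Put $v=A^{-1}g$. Changing variables for fixed $A$, we see that $v$ has density
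$$
\rho(v)=(\kappa/\pi)^N\,\mathbb E\big[|\det A|^2e^{-\kappa|Av|^2}\big].\tag{5}
$$

In the complex case let $\alpha=|v|$. In the real case let $\alpha\ge\beta$ be the singular values of the real $N\times2$ matrix $(\Re v,\Im v)$, so that $|v|^2=\alpha^2+\beta^2$. In both cases set $s=1/(1+\alpha^2)$. Then
$$
\kappa|v|^2\le \frac1s-1\le|v|^2.\tag{6}
$$
Let $\omega(y)=1$ in the complex case and $\omega(y)=1+(y+q^2)^{-1/2}$ in the real case. Then $\int_0^x\omega\asymp F(x)$.

**Proposition 3.** *In the complex case, and in the real case with $N\ge3$, the density $f$ of $s$ satisfies $f(s)\lesssim D\,\omega(Ds)$.*

This implies Theorem 1; the real cases $N=1,2$ are treated at the end of this section. Indeed, let $u$ be a unit eigenvector of $AA^*$ for $\mu$. By (6),
$$
1/s\ge\kappa|v|^2\ge\kappa|\langle u,g\rangle|^2/\mu .
$$
Given $A$, the variable $\kappa|\langle u,g\rangle|^2$ is exponential with mean one. So $s\le\mu$ with conditional probability at least $1/e$, and
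$$
\mathbb P(\mu\le x/D)\le e\,\mathbb P(s\le x/D)\lesssim\int_0^x\omega\lesssim F(x).
$$

### 2.3 Two Gaussian identities

Let $y\in\mathbb F^N$, $\alpha\ge0$ and $s=1/(1+\alpha^2)$. Completing the square gives
$$
|G_j|^2+|\alpha G_j-y|^2=s^{-1}|G_j-s\alpha y|^2+s|y|^2.
$$
So for every function $H\ge0$,
$$
\mathbb E\big[H(G_j)e^{-\kappa|\alpha G_j-y|^2}\big]=s^{\kappa N}e^{-\kappa s|y|^2}\;\mathbb E H(s\alpha y+\sqrt s\,G_j).\tag{7}
$$

**Lemma 4.** *Let $B$ have $m\le N$ columns $B_j=M_j+\sqrt{\sigma_j}\,G_j$, with deterministic $M_j\in\mathbb C^N$ and $\sigma_j>0$. Write $M_J$ for the matrix with columns $M_j$, $j\in J$. Then*
$$
\mathbb E\det(B^*B)=\sum_{J\subset\{1,\dots,m\}}\frac{(N-|J|)!}{(N-m)!}\,\det(M_J^*M_J)\prod_{j\notin J}\sigma_j.\tag{8}
$$

*Proof.* We have $\det(B^*B)=|B_1\wedge\dots\wedge B_m|^2$. Expand the wedge product, choosing $M_j$ for $j\in J$ and $\sqrt{\sigma_j}G_j$ otherwise. Two different terms are uncorrelated, because some centred $G_j$ occurs in exactly one of them.

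Within one term, adjoin the Gaussian columns one at a time. Adjoining $G_j$ to $k$ linearly independent vectors multiplies the squared volume by the squared distance from $G_j$ to their complex span. This has mean $N-k$, since $\mathbb EG_jG_j^*=I$. ∎

### 2.4 Proof of Proposition 3: complex case

The law of $A$ is invariant under unitary conjugation, so it suffices to evaluate (5) at $v=\alpha e_1$. Then $Av=\alpha G_1-\alpha we_1$. By (7) and $s\alpha^2=1-s$,
$$
\rho(v)=\pi^{-N}s^Ne^{-a(1-s)}\,\mathbb E|\det B|^2 .
$$
Here $M_1=-swe_1$ and $\sigma_1=s$, while $M_j=-we_j$ and $\sigma_j=1$ for $j\ge2$. Group the terms of (8) by $k=|J\setminus\{1\}|$:
$$
\mathbb E|\det B|^2=\sum_{k=0}^{N-1}\binom{N-1}{k}a^k\big[(N-k)!\,s+(N-k-1)!\,as^2\big]=(N-1)!\,e^a\,\mathbb E[ns+as^2;\,n\ge1].
$$
In polar coordinates, $\pi^{-N}dv$ becomes $r^{N-1}dr/(N-1)!$ with $r=|v|^2=(1-s)/s$. Therefore
$$
f(s)=(1-s)^{N-1}e^{as}\,\mathbb E[n+as;\,n\ge1].\tag{9}
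$$
By (3) and (4), $f(s)\lesssim e^{-Ds}(D+D^2s)\lesssim D$. ∎

### 2.5 Proof of Proposition 3: real case

**The density.** Now $\rho$ is invariant under $v\mapsto e^{i\vartheta}Ov$ for real orthogonal $O$. By the singular value decomposition of $(\Re v,\Im v)$, it suffices to take $v=\alpha e_1+i\beta e_2$. Separating real and imaginary parts gives
$$
|Av|^2=|\alpha G_1-y_1|^2+|\beta G_2-y_2|^2,\qquad y_1=p\alpha e_1-q\beta e_2,\quad y_2=q\alpha e_1+p\beta e_2 .
$$
Put $t=1/(1+\beta^2)\ge s$ and $\xi=(t-s)/\sqrt{st}$. Then
$$
s|y_1|^2+t|y_2|^2=a(2-s-t)+q^2\xi^2.
$$
Applying (7) to $G_1$ and $G_2$, we obtain
$$
\rho(v)=(2\pi)^{-N}(st)^{N/2}e^{-a+a(s+t)/2-q^2\xi^2/2}\,\mathbb E|\det B|^2 .
$$
Here $\sigma=(s,t,1,\dots,1)$, and the mean of $B$ is $M\oplus(-wI_{N-2})$ with
$$
M=\begin{pmatrix}-sp-iq&tq\alpha\beta\\-sq\alpha\beta&-tp-iq\end{pmatrix}.
$$
Grouping the terms of (8) by $k=|J\setminus\{1,2\}|$ gives $\mathbb E|\det B|^2=(N-2)!\,e^aQ$, where
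$$
Q=\mathbb E\Big[n(n-1)st+(n-1)\big(t|M_1|^2+s|M_2|^2\big)+|\det M|^2;\ n\ge2\Big].\tag{10}
$$
Using $st\alpha^2\beta^2=(1-s)(1-t)$, we compute
$$
t|M_1|^2+s|M_2|^2=(s+t)\big(stp^2+q^2+q^2(1-s)(1-t)\big),\qquad \det M=ast+iqw(s+t).\tag{11}
$$

By the Jacobian of the singular value decomposition [9, §3.2], the measure $(2\pi)^{-N}dv$ becomes
$$
\frac{(\alpha\beta)^{N-2}(\alpha^2-\beta^2)}{(N-2)!}\,d\alpha\,d\beta\qquad(\alpha>\beta>0).
$$
(The constant is checked by integrating $e^{-|v|^2/2}$ in the variables $\alpha\beta$ and $(\alpha^2+\beta^2)/2$.) Also $\alpha^2-\beta^2=(t-s)/(st)$ and $\alpha\beta\,d\alpha\,d\beta=ds\,dt/(4s^2t^2)$. So $(s,t)$ has the following density on $0<s<t<1$:
$$
f(s,t)=\frac{\xi\,e^{-q^2\xi^2/2}}{4st}\,\varphi(s)\varphi(t)\,Q,\qquad \varphi(r)=(1-r)^{(N-3)/2}e^{ar/2}.\tag{12}
$$

**The estimate.** Put $h=Ds+q^2$. By (4), (10) and (11), together with $s\le t$ and $a\lesssim D^2$,
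$$
Q\lesssim D^2st+Dt\,(D^2st+q^2)+D^4s^2t^2+D^2q^2t^2\lesssim Dt\,h\,(1+Dt)^2 .
$$
By (3), $\varphi(s)\varphi(t)\lesssim e^{-Dt/2}$. Hence
$$
f(s,t)\lesssim \frac{Dh}{s}\,\xi\,e^{-q^2\xi^2/2-Dt/4}.
$$
Fix $s$ and change variables from $t$ to $\xi$. Writing $t=s\theta^2$ with $\theta\ge1$, we have $\xi=\theta-1/\theta$. So $\max\{1,\xi\}\le\theta\le1+\xi$, and
$$
s\xi^2\le t\le s(1+\xi)^2,\qquad dt\asymp s(1+\xi)\,d\xi.\tag{13}
$$
Therefore
$$
f(s)\lesssim Dh\int_0^\infty\xi(1+\xi)e^{-h\xi^2/4}\,d\xi\lesssim D\,(1+h^{-1/2})=D\,\omega(Ds).\qquad∎
$$

**The real cases $N=1,2$.** Here $D\asymp1$. For $N=1$ we have $\mu=(G-p)^2+q^2$, so $\mathbb P(\mu\le x)\le\sqrt x\,\mathbf 1_{q^2\le x}\lesssim F(x)$.

For $N=2$, formula (12) still holds, and it suffices to bound $f(s)$ for $s\le\frac14$. The range $t\le\frac12$ is treated as above. For $t>\frac12$ we have $1/(16s)\le\xi^2\le1/s$, and $\varphi$ is integrable. This range therefore contributes at most a constant times $s^{-3/2}(s+q^2)e^{-q^2/(32s)}\lesssim(s+q^2)^{-1/2}$.

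This completes the proof of Theorem 1.

## 3. Proof of Theorem 2

For $N\le2$, part (a) follows by integrating the bound of Theorem 1, since $\operatorname{Tr}(Y+E)^{-1}\le2/(\lambda_1+E)$. So let $N\ge3$.

For $0\le\varepsilon\le1/D$ put $v_\varepsilon=(A^*A+\varepsilon)^{-1/2}g$. Define $s_\varepsilon$ from $v_\varepsilon$ as in §2.2, and let $f_\varepsilon$ be its density. The density of $v_\varepsilon$ is (5) with $|\det A|^2$ replaced by $e^{-\kappa\varepsilon|v|^2}\det(A^*A+\varepsilon)$. In particular $f_0=f$.

Expand in principal minors,
$$
\det(B^*B+\varepsilon)=\sum_L\varepsilon^{|L|}\det(B_{L^c}^*B_{L^c}),
$$
and apply Lemma 4 to each of them. The result is the sum (8) for $m=N$, with the term $J$ multiplied by
$$
R_J=\sum_{L\subset J^c}\frac1{|L|!}\prod_{j\in L}\frac{\varepsilon}{\sigma_j}.\tag{14}
$$
Let $r=\varepsilon\sum_{j\notin J}\sigma_j^{-1}$. Then $r\le\varepsilon(n+|v|^2)$, where $n=N-k$ as in §§2.4–2.5, and
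$$
R_J\le\sum_l \frac{r^l}{l!^2}\le e^{2\sqrt r}\le e^{4+r/4}.
$$
By (6), each of the nonnegative terms in (9) and (10) is thus multiplied by
$$
e^{-\kappa\varepsilon|v|^2}R_J\lesssim e^{n/(4D)}e^{-\varepsilon/(4s)} .
$$
The moment bounds in (4) remain true with the weight $e^{n/(4D)}$. So the proof of Proposition 3 gives
$$
f_\varepsilon(s)\lesssim e^{-\varepsilon/(4s)}\,D\,\omega(Ds).\tag{15}
$$

**Proof of (a).** By monotonicity in $E$, we may assume $E=cx$ with $x\le1$. Take $\varepsilon=NE=x/D$. By (6) and (15),
$$
\mathbb E\operatorname{Tr}(Y+E)^{-1}=N\kappa\,\mathbb E|v_\varepsilon|^2\le N\,\mathbb E s_\varepsilon^{-1}\lesssim\frac1c\Big(1+\int_0^1e^{-x/(4y)}\omega(y)\frac{dy}y\Big).
$$
In the real case $\omega(y)\lesssim1+e^{-q^2/2}y^{-1/2}$. The bracket is therefore $\lesssim1+|\log x|+e^{-q^2/2}x^{-1/2}$. In the complex case the last term is absent. ∎

**Proof of (b).** We first show that
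$$
f(s)\gtrsim D\,\omega(Ds)\qquad\text{for }Ds\le\tfrac14.\tag{16}
$$
Let $m=\mathbb E(n-1)_+$. Jensen's inequality gives $m\ge b-1$. Also, $m$ decreases in $a$. At $a=N+C_0\sqrt N$ it is positive, and it is $\gtrsim\sqrt N$ by the central limit theorem. Hence $m\gtrsim D$.

For $0\le r\le1/D$ we have $(1-r)^Ne^{ar}\ge e^{-br-Nr^2}\ge e^{-2}$. With (9), this proves (16) in the complex case.

In the real case, (10) and (11) give $Q\ge m^2st+mq^2t\gtrsim Dt\,h$. If $\xi\le1/(2\sqrt h)$, then $q^2\xi^2\le\frac14$, and $Dt\le1$ by (13). So (12) and (13) give
$$
f(s)\gtrsim Dh\int_0^{1/(2\sqrt h)}\xi(1+\xi)\,d\xi\gtrsim D(1+h^{-1/2}),
$$
which is (16).

Now let $\varepsilon=x/D$ and $0<\eta\le\frac14$. If $\mu>\varepsilon$, then $|v_0|^2\le2|v_\varepsilon|^2$, and so $s_\varepsilon\le4s_0$ by (6). Consequently
$$
\mathbb P(\mu\le\varepsilon)\ge\mathbb P(s_0\le\eta\varepsilon)-\mathbb P(s_\varepsilon\le4\eta\varepsilon).
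$$
By (16), the first term is $\gtrsim F(\eta x)$. By (15), the second is $\lesssim e^{-1/(16\eta)}F(\eta x)$. For a sufficiently small $\eta=\eta(C_0)$, the difference is $\gtrsim F(\eta x)\ge\eta F(x)$. ∎

## 4. The one-point function in the complex case

Let $E=\lambda c$ with $0<\lambda\le C_0$. Put $\Phi(x)=N\big(-Ex+\delta/x+1/(2x^2)\big)$ and
$$
\mathcal I=\frac{N^2}{2\pi i}\int dx\oint dy\;e^{\Phi(y)-\Phi(x)}\Big(\frac1{x^3}+\frac1{x^2y}+\frac1{xy^2}+\frac\delta{xy}+\frac\delta{x^2}\Big).
$$
The $x$-contour leaves $0$ along the positive axis and runs through the upper half-plane to $e^{3\pi i/4}\infty$. The $y$-contour is a counterclockwise loop. It leaves $0$ along $\arg y=-2\pi/3$, crosses the positive axis, and returns to $0$ along $\arg y=2\pi/3$.

**Theorem 5.** *In the complex case,*
$$
\mathbb E\operatorname{Tr}(Y-E-i0)^{-1}=\mathcal I+O\big(N(1+|\log\lambda|)\big),\qquad|\mathcal I|\lesssim c^{-1}(1+|\log\lambda|).
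$$

After rescaling $x$ and $y$, this is the formula in [3], whose error term is larger by the factor $\max\{1,\tilde\delta\}$, with $\tilde\delta=\sqrt N\delta$. Two points in the statement there need interpretation.

- The $y$-contour "around $0$" must be pinched at $0$, as it is here and as the contours in the proof in [3] are in the limit. A circle enclosing $0$ would give zero density at $\delta=0$ as $\lambda\to0$, instead of the value $1/\sqrt{2\pi}$ found in [3, Appendix C].
- For $\lambda\ll1$ and $\lambda<\tilde\delta^3$, the logarithm in the bound on $\mathcal I$ is written there as $|\log(\lambda\tilde\delta)|$. This agrees with ours when $\tilde\delta\lesssim1$. For large $\tilde\delta$ it should be read as $|\log\lambda|$, since it vanishes at $\lambda\tilde\delta=1$.

*Proof.* **An exact formula.** For $\varepsilon>0$, write the trace as the logarithmic derivative of the determinant:
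$$
T(\varepsilon):=\mathbb E\operatorname{Tr}(A^*A+\varepsilon)^{-1}=\pi^{-N}\int e^{-\varepsilon|v|^2}\,\partial_\varepsilon\mathbb E\big[\det(A^*A+\varepsilon)e^{-|Av|^2}\big]\,dv .
$$
Let $\ell_m=\sum_l\binom ml\varepsilon^l/l!$ for $m\ge0$, and $\ell_m=0$ for $m<0$. In (14) we have $R_J=\ell_{n-1}$ if $1\in J$, and $R_J=\ell_{n-1}+(\ell_n-\ell_{n-1})/s$ otherwise. The computation of §2.4 therefore gives
$$
T(\varepsilon)=\int_0^1(1-s)^{N-1}e^{as+\varepsilon-\varepsilon/s}\;\partial_\varepsilon\mathbb E\big[as^2\ell_{n-1}+n\ell_n-n(1-s)\ell_{n-1}\big]\frac{ds}s .
$$
For every integer $m$, the substitution $u=1/(1+y)$ shows that
$$
\ell_m=\operatorname*{Res}_{y=0}\frac{(1+1/y)^me^{\varepsilon y}}{y}=\frac1{2\pi i}\oint(1-u)^{-m-1}e^{\varepsilon/u-\varepsilon}\frac{du}u,
$$
over a small clockwise circle around $1$. Moreover,
$$
\mathbb E(1-u)^{-n}=(1-u)^{-N}e^{-au},\qquad \mathbb E\,n(1-u)^{-n}=(b+au)(1-u)^{-N}e^{-au}.
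$$
Hence
$$
T(\varepsilon)=\frac1{2\pi i}\int_0^1ds\oint du\;\frac{\psi(s)}{(1-s)\psi(u)}\,\frac{P(s,u)}{su^2},\tag{17}
$$
where
$$
\psi(s)=(1-s)^Ne^{as-\varepsilon/s},\qquad P=as^2(1-u)+(b+au)(s+u-su).
$$

**Contours.** Let $\Lambda$ run from $0$ along $\arg s=-3\pi/4$ to the circle $|s|=1/D$, then counterclockwise along this circle to $1/D$, and then along the positive axis. Let $\Gamma$ come from infinity along $\arg u=-2\pi/3$, follow the circle $|u|=1/D$ through $1/D$, and leave along $\arg u=2\pi/3$.

Rotating the initial part of the $s$-contour onto $\Lambda$ continues (17) analytically, through the lower half-plane, to $\varepsilon=-NE=-\lambda/D$. At this point $NT(\varepsilon)=\mathbb E\operatorname{Tr}(Y-E-i0)^{-1}$. On the other hand, substituting $x=1/s$ and $y=1/u$ gives
$$
\frac{\mathcal I}N=\frac1{2\pi i}\int_\Lambda ds\int_\Gamma du\;\frac{\psi_0(s)}{\psi_0(u)}\,\frac{P_0(s,u)}{su^2},\tag{18}
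$$
where
$$
\psi_0(s)=e^{-bs-Ns^2/2-\varepsilon/s},\qquad P_0=b(s+u)+N(s^2+su+u^2).
$$

**The bound on $\mathcal I$.** On the rays of $\Gamma$ we have $|\psi_0(u)|^{-1}\lesssim e^{-b|u|/2-N|u|^2/4}$. On the real part of $\Lambda$ we have $|\psi_0(s)|\lesssim e^{-bs-Ns^2/2}$. Elsewhere all terms in the exponents are bounded, except for $-\varepsilon/s$ on the initial ray of $\Lambda$, whose real part is at most $-\lambda/(2D|s|)$. Also $|P_0|\lesssim(1+D|s|+D|u|)^2$.

By (2), the integrand of (18) is therefore $O(W)$, where
$$
W=\frac1{|s||u|^2}\exp\Big(-\frac{D(|s|+|u|)}{50}-\frac{\lambda}{2D|s|}\Big),\qquad\iint W\,|ds||du|\lesssim D(1+|\log\lambda|).
$$
This proves the bound on $\mathcal I$.

**Comparison.** For $N<36$, both (17) and (18) are $O(1+|\log\lambda|)$, so assume $N\ge36$. Deform the $u$-circle in (17) to $\Gamma\cap\{|u|\le\frac15\}$, closed on the right by a circular arc centred at $1$.

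For $|u|\le\frac15$ we have $\psi(u)/\psi_0(u)=e^\zeta$, where
$$
|\zeta|\le\tfrac5{12}N|u|^3\le\min\big\{N|u|^2/12,\ (D|u|)^3/D\big\}.
$$
Furthermore,
$$
P-P_0=-(s+u)\big(b(s+u)+asu\big)=O\big(D^{-1}(1+D|s|+D|u|)^3\big).
$$
Use $|e^{\pm\zeta}-1|\le|\zeta|e^{|\zeta|}$, the bounds on $\psi_0$ above, and (2). They show that the integrands of (17) and (18) differ by $O(W/D)$ when $|s|,|u|\le\frac15$.

On the remaining parts of the contours, each integrand is itself $O(W/D)$. For (18) this follows from (2). For $s\ge\frac15$ in (17) it follows from (3). On the closing arc, $|u|<3$, and $|(1-u)^{-N}e^{-au}|$ is largest at the endpoints, where it is $O(e^{-D/10})$.

Integrating $W/D$ gives $T(\varepsilon)-\mathcal I/N=O(1+|\log\lambda|)$. ∎
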